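\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\cG}{\mathcal G}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mcg}{MCG}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{ThmA}{Theorem~\ref{main}}
\newtheorem*{ThmB}{Theorem~\ref{thm:mcg}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{The classification of contractible open manifolds is Borel complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are uncountably many contractible open manifolds in each dimension $n\geq 3$, and it is natural to ask how hard they are to classify. We show that classifying them is at least as hard as classifying all countable graphs. This holds already for contractible open subsets of $\br^n$, and it holds up to diffeomorphism, homeomorphism, or proper homotopy equivalence. In particular, none of these relations is Borel. In dimension three this determines the complexity exactly: contractible open subsets of $\br^3$ are as hard to classify as arbitrary 3-manifolds. As an application of the construction, we obtain a contractible open 3-manifold whose mapping class group surjects onto the group of all permutations of $\bn$.
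\end{abstract}

\maketitle

\section{Introduction}

Whitehead in \cite{Whitehead} found a contractible open subset of $\br^3$ that is not homeomorphic to $\br^3$. Later work showed that there are uncountably many contractible open manifolds in each dimension $n\ge3$: this is due to McMillan \cite{McMillan} for $n=3$, to Glaser \cite{Glaser} for $n=4$, and to Curtis--Kwun \cite{CurtisKwun} for $n\geq5$. Counting does not tell us whether a family can be classified, or by what kind of invariant. Borel reducibility makes these questions precise. It was applied to Riemann surfaces by Hjorth--Kechris \cite{HK}, and Bergfalk--Smythe \cite{BS} have recently developed it for manifolds in general.

Iannella--Weinstein \cite{IW} proved that homeomorphism of 3-manifolds is Borel reducible to isomorphism of countable graphs. The known reduction in the opposite direction passes through closed subsets of the Cantor set \cite{CG}, which occur as spaces of ends; see \cite{IW}. A contractible open 3-manifold has one end and the algebraic topology of a point, so this leaves the following problem untouched.

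\begin{problem}\label{problem}
Determine the complexity of the homeomorphism relation on contractible open 3-manifolds. In particular, is it Borel? Is it Borel in higher dimensions?
\end{problem}

We solve Problem~\ref{problem}. The terms from descriptive set theory are recalled in Section~\ref{sec:prelim}.

\begin{ThmA}
Let $n\geq3$. There is a Borel map assigning to each graph $\Gamma$ with vertex set $\bn$ a contractible open set $\Omega_\Gamma\subset\br^n$ such that the following are equivalent:
\begin{enumerate}
\item $\Gamma$ and $\Gamma'$ are isomorphic.
\item $\Omega_\Gamma$ and $\Omega_{\Gamma'}$ are diffeomorphic.
\item $\Omega_\Gamma$ and $\Omega_{\Gamma'}$ are homeomorphic.
\item $\Omega_\Gamma$ and $\Omega_{\Gamma'}$ are properly homotopy equivalent.
\end{enumerate}
\end{ThmA}

Combining this with the theorems of Friedman--Stanley and Iannella--Weinstein (Theorems~\ref{thm:FS} and \ref{thm:IW} below) gives two corollaries.

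\begin{Cor}\label{cor:nonborel}
Let $n\geq 3$. On contractible open subsets of $\br^n$, each of diffeomorphism, homeomorphism, and proper homotopy equivalence is not Borel, and every isomorphism relation of countable structures is Borel reducible to it.
\end{Cor}

For instance, there is no Borel assignment of complete invariants that are real numbers, countable sets of real numbers, countable sets of such sets, and so on.

\begin{Cor}\label{cor:three}
The following are Borel bireducible: homeomorphism of contractible open subsets of $\br^3$, homeomorphism of contractible open 3-manifolds, homeomorphism of all 3-manifolds, and isomorphism of countable graphs.
\end{Cor}

To our knowledge, it was not previously known whether any relation in Corollary~\ref{cor:nonborel} is Borel. We recall an announcement by Gompf and Panagiotopoulos that contractible open 3-manifolds cannot be classified by real numbers; we have not seen a written account, and nothing here depends on it.

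The main idea comes from the work of Aougab--Patel--Vlamis \cite{APV} on isometry groups of hyperbolic surfaces, which builds on a construction of Allcock \cite{Allcock}. They assemble a surface from vertex surfaces and edge surfaces, following a graph. Each vertex surface has infinitely many boundary components, so the graph may have infinite valence. The topology of the result is kept under control, and the graph is read back from its short geodesics. We assemble a 3-manifold in this way from a tree of arbitrary valence, gluing along planes so that the result is contractible. Two changes are needed. First, their vertex surfaces are rigid, whereas our vertex manifold must realize every permutation of its boundary components; we put the rigidity into the edges. Second, we have no metric. In place of short geodesics, we use the nonabelian groups of loops that can be pushed to infinity, and we show that each such group lives in exactly one vertex manifold.

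The closest earlier work in topology is that of Myers \cite{MyersEnd,MyersFree}, who studied end sums of open 3-manifolds along locally finite trees and proved uniqueness theorems for them. His use of rays made of excellent arcs is the source of the pieces we call caps. Isomorphism of locally finite trees is Borel \cite{JKL}, so infinite valence is essential for Theorem~\ref{main}. Our edge manifolds are modelled on the Wilder arcs of Fox--Harrold \cite{FH}, and we pass to higher dimensions by Artin's spinning construction \cite{Artin}.

The construction also has an application to mapping class groups. Here $M(T)$ is the contractible open subset of $\br^3$ that we associate to a rooted tree $T$, and $\Aut(T)$ is the automorphism group of $T$ as a graph.

\begin{ThmB}
If every automorphism of $T$ fixes the root, then $\mcg(M(T))$ surjects onto $\Aut(T)$. In particular, there is a contractible open subset of $\br^3$ whose mapping class group surjects onto the group of all permutations of $\bn$.
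\end{ThmB}

\subsection*{Outline}
Section~\ref{sec:prelim} collects the results we quote and defines a graph $\cG(M)$ that is a proper homotopy invariant of a manifold $M$. In Section~\ref{sec:construction}, we construct $M(T)$ and embed it in $\br^3$. In Section~\ref{sec:recover}, we prove that $\cG(M(T))$ is isomorphic to $T$. Section~\ref{sec:spin} treats higher dimensions, and Section~\ref{sec:proof} assembles the proof of Theorem~\ref{main}. We prove Theorem~\ref{thm:mcg} in Section~\ref{sec:mcg}, and we discuss the limits of the results in Section~\ref{sec:notes}.

\section{Preliminaries}\label{sec:prelim}

Manifolds are Hausdorff and second countable, and $\bn=\{1,2,\dots\}$. The interior of a manifold $M$ with boundary is denoted $\inte M$.

\subsection{Borel reducibility}

Let $\mathcal E$ and $\mathcal F$ be equivalence relations on standard Borel spaces. A \emph{Borel reduction} of $\mathcal E$ to $\mathcal F$ is a Borel map $f$ such that $x\mathrel{\mathcal E}y$ if and only if $f(x)\mathrel{\mathcal F}f(y)$. If there are reductions in both directions, the relations are \emph{Borel bireducible}. A relation that reduces to a Borel relation is Borel. See \cite{Gao} for background.

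The open subsets of $\br^n$ form a standard Borel space, whose $\sigma$-algebra is generated by the sets $\{\Omega:K\subset\Omega\}$ with $K$ compact. The contractible ones form a Borel subset: a nonempty open set $\Omega$ is contractible if and only if every finite union of closed dyadic cubes in $\Omega$ is null-homotopic in a larger such union. Abstract manifolds are coded by countable atlases \cite{BS,IW}, and an open subset of $\br^n$ acquires an atlas in a Borel way from the rational balls it contains.

A \emph{rooted tree} is a nonempty set $T\subset\bn^{<\bn}$ of finite sequences that is closed under taking initial segments. Its root is the empty sequence $\varnothing$, and a sequence $t$ is joined by an edge to each of its one-term extensions $tj\in T$. The rooted trees form a closed subset of $2^{\bn^{<\bn}}$.

\begin{Thm}[Friedman--Stanley \cite{FS}]\label{thm:FS}
Isomorphism of countable structures in any countable language is Borel reducible to isomorphism of graphs on $\bn$. The latter is not Borel, and it is Borel reducible to root-preserving isomorphism of rooted trees.
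\end{Thm}

\begin{Thm}[Iannella--Weinstein \cite{IW}]\label{thm:IW}
Homeomorphism of 3-manifolds is Borel reducible to isomorphism of graphs on $\bn$.
\end{Thm}

Theorem~\ref{thm:IW} is used only for Corollary~\ref{cor:three}. Our invariant will not see the root of a tree, so we mark it.

\begin{Lem}\label{lem:root}
There is a continuous map $T\mapsto T^*$ on rooted trees such that the following are equivalent: $T_1$ and $T_2$ are isomorphic as rooted trees; $T_1^*$ and $T_2^*$ are isomorphic as rooted trees; $T_1^*$ and $T_2^*$ are isomorphic as graphs.
\end{Lem}

\begin{proof}
Subdivide each edge of $T$ once and attach two new leaves to the root. Explicitly, $T^*$ consists of $(1)$, $(2)$, and the initial segments of the sequences $(j_1+2,1,\dots,j_m+2,1)$ with $(j_1,\dots,j_m)\in T$. The root is the only vertex of $T^*$ adjacent to two leaves. Deleting these two leaves and undoing the subdivision recovers $T$.
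\end{proof}

\subsection{Groups acting on trees}

We use the following facts about a group $A$ acting on a tree without inversions \cite[Section I.6]{Serre}.
\begin{enumerate}[(T1)]
\item If $A$ is finitely generated and fixes no vertex, then some element of $A$ has an axis. This axis lies in every nonempty $A$-invariant subtree.
\item If $A$ preserves two disjoint nonempty subtrees, then it fixes the shortest path between them pointwise. Hence, if $A$ fixes exactly one vertex, then this vertex lies in every nonempty $A$-invariant subtree.
\end{enumerate}

\subsection{Three-manifolds}

We quote the following case of Myers's theorem on excellent 1-manifolds \cite[Theorem 1.1]{MyersExc}.

\begin{Thm}[Myers]\label{thm:myers}
Let $X$ be a compact, connected, orientable 3-manifold with no sphere in its boundary. Any two distinct points of $\partial X$ are joined by a properly embedded arc whose exterior is irreducible, has incompressible boundary, and contains no essential annulus or torus.
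\end{Thm}

Such an arc is called \emph{excellent}. Let $Y$ be its exterior. By the annulus theorem \cite{CF}, every $\pi_1$-injective map of an annulus into $(Y,\partial Y)$ is homotopic rel boundary into $\partial Y$. Consequently:
\begin{equation}\label{eq:malnormal}
\text{\parbox{0.8\textwidth}{no nontrivial deck transformation of the universal cover of $Y$ preserves two distinct boundary components.}}
\end{equation}

We also use two theorems of Brown \cite{Brown1,Brown2}: a bicollared 2-sphere in $S^3$ bounds a ball on each side, and an increasing union of open 3-cells is homeomorphic to $\br^3$. Finally, homeomorphic smooth 3-manifolds, with or without boundary, are diffeomorphic \cite{Moise,Munkres}. This allows us to carry out our constructions topologically.

\subsection{Loops at infinity}

Let $M$ be a noncompact manifold, possibly with boundary. Let $R_r$ be the wedge of $r$ circles, with fundamental group $F_r=\langle x_1,\dots,x_r\rangle$. Define
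\[
\Lambda_r(M)=\varprojlim_K\,[R_r,M\ssm K],
\]
where $K$ ranges over the compact subsets of $M$ and the brackets denote free homotopy classes of maps. The limit can be computed from any cofinal sequence $U_0\supset U_1\supset\cdots$ of neighborhoods of infinity. If the $U_k$ are path connected, then an element $\alpha\in\Lambda_r(M)$ is a compatible sequence of conjugacy classes of homomorphisms $\alpha_k\colon F_r\to\pi_1(U_k)$.

An element of $\Lambda_r(M)$ is \emph{trivial}, respectively \emph{abelian}, if each of its terms has trivial, respectively abelian, image on $\pi_1$. Elements can be restricted to any sublist of the generators.

\begin{Def}\label{def:graph}
Two nonabelian elements of $\Lambda_2(M)$ are \emph{compatible} if they are the restrictions of a single element of $\Lambda_4(M)$ to $(x_1,x_2)$ and to $(x_3,x_4)$. The vertices of the graph $\cG(M)$ are the classes of nonabelian elements of $\Lambda_2(M)$ under the equivalence relation generated by compatibility. Two distinct vertices are adjacent if they have representatives whose restrictions to $x_1$ are equal and nontrivial.
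\end{Def}

\begin{Lem}\label{lem:invariant}
A proper homotopy equivalence $M\to M'$ induces an isomorphism $\cG(M)\to\cG(M')$. This isomorphism is functorial and depends only on the proper homotopy class of the map.
\end{Lem}

\begin{proof}
A proper map $f$ sends $M\ssm f^{-1}(K')$ into $M'\ssm K'$, so it induces maps $\Lambda_r(M)\to\Lambda_r(M')$. These are functorial, commute with restriction, and send trivial and abelian elements to trivial and abelian elements, respectively. A proper homotopy carries the complement of some compact set into $M'\ssm K'$ at all times, so properly homotopic maps induce the same maps. Apply this to the equivalence and to its inverse.
\end{proof}

\section{Contractible manifolds from trees}\label{sec:construction}

We use three \emph{pieces}: a vertex manifold $V$, an edge manifold $E$, and a cap $C$. Each has interior homeomorphic to $\br^3$, and so is contractible. Each boundary component of a piece is a plane, which we call a \emph{port} and which comes with a parametrization by $\br^2$.

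\subsection{The vertex manifold}

Let $B$ be the closed unit ball in $\br^3$ and fix $p\in\partial B$. Identify $B\ssm\{p\}$ with $\br^2\times[0,\infty)$ by a M\"obius transformation. For $j\in\bz$, let $D_j\subset\br^2\times\{0\}$ be the closed disk of radius $\frac14$ centered at $(j,0)$. Define
\[
V=\inte B\cup\bigcup_{j\in\bz}\inte D_j.
\]
We call $\inte D_j$ \emph{port $j$} and parametrize it by $x\mapsto(j,0)+\frac{x}{4(1+|x|)}$.

\begin{Lem}\label{lem:permute}
For every permutation $\sigma$ of $\bz$, there is a homeomorphism of $V$ that sends port $j$ to port $\sigma(j)$ for all $j$ and respects the parametrizations.
\end{Lem}

\begin{proof}
We use three shears, as in Rosay--Rudin \cite{RR}. Let $I_j=[j-\frac14,j+\frac14]$. Choose continuous functions $f,g,h\colon\br\to\br$ with $f=\sigma(j)$ on $I_j$, with $g=\sigma(j)-j$ on $I_{\sigma(j)}$, and with $h=j$ on $I_j$, for all $j$. Apply in order the homeomorphisms
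\[
(u,v)\mapsto(u,v+f(u)),\quad (u,v)\mapsto(u+g(v),v),\quad (u,v)\mapsto(u,v-h(u)).
\]
The composition restricts on $D_j$ to the translation onto $D_{\sigma(j)}$. Take its product with the identity of $[0,\infty)$ and restrict to $V$.
\end{proof}

\subsection{Edge manifolds and caps}

A \emph{block} is a compact orientable 3-manifold with connected incompressible boundary, together with a decomposition of this boundary into two disjoint connected surfaces, the \emph{bottom} and the \emph{top}, and one or two essential annuli, the \emph{sides}, each running from the bottom to the top. The bottom, top, and sides are all $\pi_1$-injective in the block. Each of $E$ and $C$ will have the form
\begin{equation}\label{eq:stack}
Q=Q_0\cup Y_0\cup Y_1\cup\cdots,
\end{equation}
where $Q_0$ is compact and is attached along the bottom of $Y_0$, the $Y_l$ are blocks, and the top of $Y_l$ is the bottom of $Y_{l+1}$.

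We first construct $E$. Let each $Y_l$ be a copy of the exterior of the trefoil. Four meridians divide its boundary into four annuli, which we call, in cyclic order, the bottom, the left side, the top, and the right side. Stack the $Y_l$, matching left with left and right with right. Let $Q_0=D^2\times[0,1]$, attached along $\partial D^2\times[0,1]$ to the bottom of $Y_0$. The resulting manifold $E$ has two boundary planes, its \emph{left} and \emph{right} ports.

Attaching a 2-handle to a knot exterior along a meridian gives a ball, and a ball with an annulus in its boundary is again a 2-handle. By induction, $Q_0\cup Y_0\cup\dots\cup Y_l$ is a ball for every $l$. Hence $\inte E\cong\br^3$.

We now construct $C$. For $l\geq0$, choose a smooth solid torus $W_l\subset\br^3$ that contains the closed ball of radius $l+1$ and lies in the open ball of radius $l+2$, and choose a point $w_l\in\partial W_l$. By Theorem~\ref{thm:myers}, there is an excellent arc in $W_{l+1}\ssm\inte W_l$ from $w_l$ to $w_{l+1}$. Choose regular neighborhoods of these arcs that match along disks in the tori $\partial W_l$. Their union is a closed half-space in $\br^3$, and we let $C$ be the closure of its complement.

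The manifold $C$ has one port, and $\inte C\cong\br^3$ because $\br^3$ is obtained from $C$ by adding an exterior open collar. It has the form \eqref{eq:stack}, with $Q_0=W_0$ and with $Y_l$ the exterior of the $l$th arc. The bottom and top of $Y_l$ are one-holed tori, and there is one side.

For $Q\in\{E,C\}$ and $k\geq0$, set
\[
Q_k=Q_0\cup\bigcup_{l<k}Y_l\qquad\text{and}\qquad Q^k=\bigcup_{l\geq k}Y_l.
\]
We parametrize the ports of $Q$ so that $Q_k$ meets each of them in the closed disk of radius $k+1$ about the origin.

\subsection{Gluing}

Let $T$ be a rooted tree. For each $t\in T$, take a copy $V_t$ of $V$ and attach a copy of $C$ to each of its ports $1$, $2$, and $3$. For each $s=tj\in T$, take a copy $E_s$ of $E$, attach its left port to port $-j$ of $V_t$, and attach its right port to port $0$ of $V_s$. All gluings respect the parametrizations. Finally, delete every port that has not been used, except for port $0$ of $V_\varnothing$. From now on, $V_t$ denotes the vertex manifold with its unused ports deleted.

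We call the resulting 3-manifold $N(T)$. Its boundary is a single plane. We set
\[
M(T)=\inte N(T).
\]
Both manifolds are contractible, since they consist of contractible pieces glued along planes in the pattern of a tree.

\begin{Lem}\label{lem:iso}
A root-preserving isomorphism $\varphi\colon T\to T'$ is induced by a homeomorphism $N(T)\to N(T')$ sending $V_t$ to $V_{\varphi(t)}$ for every $t\in T$.
\end{Lem}

\begin{proof}
Every vertex manifold has infinitely many unused ports. So, for each $t\in T$, there is a permutation of $\bz$ that fixes $0,1,2,3$, sends $-j$ to $-j'$ whenever $\varphi(tj)=\varphi(t)j'$, and matches the unused ports of $V_t$ with those of $V_{\varphi(t)}$. Map $V_t$ to $V_{\varphi(t)}$ by Lemma~\ref{lem:permute}, and map the edge manifolds and caps by the identity. These maps agree on the ports.
\end{proof}

Let $N_\infty=N(\bn^{<\bn})$. Every $N(T)$ is an open subset of $N_\infty$ containing $\partial N_\infty$.

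\begin{Lem}\label{lem:embed}
There is a homeomorphism from $N_\infty$ onto a relatively open subset of the half-space $\br^2\times[0,\infty)$.
\end{Lem}

\begin{proof}
We first shrink the ports. For each of the three pieces $Q$, choose a collar $\partial Q\times[0,1]$ that is closed in $Q$. On the collar of each port, apply the map
\[
(x,s)\mapsto\Big(sx+(1-s)\frac{x}{1+|x|},\ s\Big),
\]
and extend by the identity. This is a homeomorphism from $Q$ onto the subset $Q'$ consisting of $\inte Q$ and the open unit disk of each port. It restricts to the same map on every port. Therefore, $N_\infty$ is also obtained by gluing copies of the $Q'$ along these open disks.

Adding an exterior collar $\partial Q\times(-1,0]$ to $Q$ gives a manifold homeomorphic to $\inte Q\cong\br^3$, which we embed in $S^3$. For each port $P$, let $d_P$ be its closed unit disk and let $b_P=d_P\times[-\frac12,0]$. The balls $b_P$ are pairwise disjoint, they have bicollared boundaries, and $b_P\cap Q'=\inte d_P$. In particular, $b_P^*=S^3\ssm\inte b_P$ is a ball that contains $Q'$ and contains every other $b_{P'}$ in its interior.

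We now place the pieces and their balls in $S^3$ one at a time, working outward from $V_\varnothing$. Suppose a piece has been placed, and that its port $P$ is to be glued to the port $P_1$ of a new piece. By coning, the identification $d_{P_1}\to d_P$ extends to a homeomorphism from $b_{P_1}^*$ onto the placed copy of $b_P$. Use this homeomorphism to place the new piece and its remaining balls. The new piece meets the earlier ones exactly in $\inte d_P$, and its remaining balls lie in the interior of $b_P$.

We obtain a continuous injection $N_\infty\to S^3$. If $P_0$ is port $0$ of $V_\varnothing$, then $\inte N_\infty$ maps into the interior of $b_{P_0}^*$ and $\partial N_\infty$ maps into its boundary. Remove a point of $\partial b_{P_0}^*\ssm d_{P_0}$ to identify the target with the half-space. By invariance of domain, applied to the doubles, the map is an open embedding.
\end{proof}

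We fix this embedding. Thus $N(T)$ is a relatively open subset of the half-space, and $M(T)$ is a contractible open subset of $\br^3$.

\section{Recovering the tree}\label{sec:recover}

Fix a rooted tree $T$, and let $M$ be either $M(T)$ or $N(T)$. The goal of this section is to prove that $\cG(M)$ is isomorphic to $T$. We first show that edge manifolds and caps obstruct pushing loops to infinity. We then deduce that nonabelian elements of $\Lambda_r(M)$ come from vertex manifolds.

\subsection{Edge manifolds and caps at infinity}

A \emph{lift} of a connected subset is a component of its preimage in the universal cover under discussion.

\begin{Lem}\label{lem:block}
Let $Y$ be a block of $E$ or $C$. In the universal cover of $Y$, fix a lift of the bottom and a lift of the top. Then at most one lift of a side meets both, and the group of deck transformations preserving both is cyclic.
\end{Lem}

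\begin{proof}
As $\partial Y$ is incompressible, each of its lifts is a plane. The lifts of the sides cut such a plane into lifts of the bottom and the top, and the dual graph of this decomposition is a tree with cyclic edge stabilizers. If the two given lifts lie in the same plane, then they are distinct vertices of this tree, and both claims follow.

If they lie in different planes, then no lift of a side meets both. For a block of $C$, their common stabilizer is trivial by \eqref{eq:malnormal}. For a block of $E$, the bottom is an annulus, so the stabilizer of its lift is already cyclic.
\end{proof}

Let $Q\in\{E,C\}$, fix $k\geq0$, and let $\widetilde Q$ be the universal cover of $Q^k$. The blocks are glued along $\pi_1$-injective surfaces. So $\widetilde Q$ is a union of universal covers of blocks, and their dual graph is a tree, which we call the \emph{block tree}. A vertex has \emph{level} $l$ if it is a lift of $Y_l$. Levels of adjacent vertices differ by one. The lifts of $Q^l$ correspond to the components of the subforest spanned by the vertices of level at least $l$.

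Each port of $Q$ meets $Q^k$ in a $\pi_1$-injective half-open annulus, whose lifts we call \emph{strips}. A strip contains exactly one lift of a side at each level $l\geq k$. It therefore determines a ray $b_k,b_{k+1},\dots$ in the block tree, where $b_l$ has level $l$.

\begin{Lem}\label{lem:strips}
Given two distinct strips in $\widetilde Q$, there is $l>k$ such that no lift of $Q^l$ meets both.
\end{Lem}

\begin{proof}
Let $(b_l)$ and $(b_l')$ be the rays of two strips, and suppose that for every $l>k$ some lift of $Q^l$ meets both strips. Then $b_l$ and $b'_l$ are joined by a path of vertices of level at least $l$.

Let $L$ exceed every level on the path from $b_k$ to $b_k'$. For $l\geq L$, the vertices $b_{l-1}$ and $b_{l-1}'$ are joined by a path of vertices of level less than $l$. The edges $b_{l-1}b_l$ and $b'_{l-1}b'_l$ then connect the same two disjoint subtrees, so they are equal. Taking $l=L$ and $l=L+1$, we see that both strips cross the lifted block $b_L$ from the same lift of the bottom to the same lift of the top. By Lemma~\ref{lem:block}, they contain the same lift of a side, and hence they are equal.
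\end{proof}

\begin{Lem}\label{lem:cyclic}
Let $A$ be a finitely generated group of deck transformations of $\widetilde Q$. If $A$ preserves a lift of $Q^l$ for every $l>k$, then $A$ is cyclic.
\end{Lem}

\begin{proof}
Fix a vertex $b$ of the block tree. Let $L$ exceed every level on the paths from $b$ to its images under a finite generating set of $A$. Then $A$ preserves the component containing $b$ of the subforest of levels less than $L$. By hypothesis, it also preserves a subtree all of whose levels are at least $L+1$.

By (T2), $A$ fixes pointwise a path from the first subtree to the second. This path contains three consecutive vertices of levels $L-1$, $L$, and $L+1$. So $A$ preserves a lift of the bottom and a lift of the top of the middle block, and Lemma~\ref{lem:block} applies.
\end{proof}

\subsection{Neighborhoods of infinity}

For $k\geq0$, let $T_k$ be the finite subtree of $T$ consisting of the sequences whose length and entries are at most $k$. A piece of $M$ is \emph{$k$-active} if it is $V_t$, $E_t$, or a cap attached to $V_t$, for some $t\in T_k$. A port is \emph{$k$-active} if it lies in two $k$-active pieces or is the boundary of $M$.

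For $t\in T_k$, let $\Sigma_t^k$ be obtained from the sphere $\partial B$ by removing the open disk of radius $k+1$, measured in the parametrization, from each $k$-active port of $V_t$. This is a sphere with finitely many holes. Because of the caps, there are at least three. Using the radial structure of $B$, set
\[
V_t^k=V_t\cap\{\rho x: x\in\Sigma^k_t,\ 1-2^{-k-1}\leq\rho\leq1\}.
\]
The sets $V_t^k$ are cofinal neighborhoods of infinity in $V_t$. Radial projection $V_t^k\to\Sigma_t^k$ is a homotopy equivalence that commutes with the inclusions as $k$ varies. We write $H_t^k=\pi_1(\Sigma_t^k,p)$ and record two properties.
\begin{enumerate}[(H1)]
\item The map $H_t^{k+1}\to H_t^k$ is surjective.
\item Nontrivial powers of two different boundary curves of $\Sigma_t^k$ are not conjugate in $H^k_t$. Moreover, elements representing two different boundary curves do not commute.
\end{enumerate}
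Property (H1) holds because $\Sigma_t^k$ is obtained from $\Sigma_t^{k+1}$ by shrinking and filling holes. For (H2), note that on a sphere with at least three holes any two boundary curves are independent in homology, and that commuting elements of a free group lie in a cyclic subgroup.

Define $U_k\subset M$ to be the union of
\begin{itemize}
\item the sets $V_t^k$ for $t\in T_k$,
\item the sets $Q^k$ for the $k$-active edge manifolds and caps $Q$, and
\item all pieces that are not $k$-active.
\end{itemize}
The $U_k$ are connected, and they form a decreasing cofinal sequence of neighborhoods of infinity in $M$.

The $k$-active ports in $\inte M$ meet $U_k$ in half-open annuli. These annuli cut $U_k$ into finitely many parts, arranged in a tree. Each part is either some $Q^k$, or some $V_t^k$ together with the branches of $M$ attached along its inactive ports. These branches are contractible and are attached along planes, so a part of the second kind has fundamental group $H_t^k$. Every annulus is $\pi_1$-injective in both adjacent parts.

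It follows that $G_k=\pi_1(U_k)$ is the fundamental group of a finite tree of groups with infinite cyclic edge groups. In particular, each part is $\pi_1$-injective in $U_k$. Let $\mathcal T_k$ be the Bass--Serre tree. Its edges are the lifts of the annuli to the universal cover $\widetilde U_k$, and its vertices are the lifts of the parts. A vertex has \emph{type $t$} if it lies over the part containing $V_t^k$; its stabilizer is then a conjugate of $H_t^k$. Every edge has exactly one endpoint lying over an edge manifold or a cap.

\begin{Prop}\label{prop:elliptic}
Let $A<G_k$ be finitely generated and nonabelian. Suppose that $A$ is conjugate into the image of $G_l\to G_k$ for every $l>k$. Then $A$ fixes exactly one vertex of $\mathcal T_k$, and this vertex has type $t$ for some $t\in T_k$.
\end{Prop}

\begin{proof}
For each $l>k$, the group $A$ preserves a lift $Z_l\subset\widetilde U_k$ of $U_l$. The vertices and edges of $\mathcal T_k$ that meet $Z_l$ form a nonempty $A$-invariant subtree $\tau_l$.

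Let $\widetilde Q$ be a vertex of $\tau_l$ lying over $Q^k$, where $Q$ is an edge manifold or a cap. The edges at $\widetilde Q$ are its strips. We claim that $Z_l\cap\widetilde Q$ is a single lift of $Q^l$. It is a union of such lifts because $U_l\cap Q=Q^l$, so we need only check that it is connected. A path in $Z_l$ that leaves $\widetilde Q$ through a strip must return through the same strip, since $\mathcal T_k$ is a tree. The part of a strip lying over $U_l$ is connected. So each excursion can be replaced by a path in $Z_l\cap\widetilde Q$, which proves the claim.

Suppose that $A$ fixes no vertex. By (T1), some element of $A$ has an axis, and this axis lies in every $\tau_l$. It passes through a vertex $\widetilde Q$ as above, entering and leaving through distinct strips. By the claim, a single lift of $Q^l$ meets both strips for every $l>k$. This contradicts Lemma~\ref{lem:strips}.

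So $A$ fixes a vertex. It fixes only one, since edge stabilizers are abelian. By (T2), this vertex lies in every $\tau_l$. If it were a vertex $\widetilde Q$ as above, then $A$ would preserve the lift $Z_l\cap\widetilde Q$ of $Q^l$ for every $l>k$, contrary to Lemma~\ref{lem:cyclic}.
\end{proof}

\subsection{The graph $\cG(M)$}

The inclusion $V_t\to M$ is proper. We say that an element of $\Lambda_r(M)$ is \emph{supported at $t$} if it lies in the image of $\Lambda_r(V_t)$.

\begin{Lem}\label{lem:support}
Every nonabelian $\alpha\in\Lambda_r(M)$ is supported at exactly one $t\in T$.
\end{Lem}

\begin{proof}
For all large $k$, the image of $\alpha_k$ is nonabelian, and it satisfies the hypothesis of Proposition~\ref{prop:elliptic}. So there is a unique $t_k\in T_k$ such that $\alpha_k$ is conjugate to a homomorphism $\beta_k\colon F_r\to H_{t_k}^k$. This already shows that $\alpha$ is supported at no more than one vertex. Moreover, $\beta_k$ is unique up to conjugation in $H_{t_k}^k$, because an element of $G_k$ conjugating one choice to another must preserve their common unique fixed vertex.

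If $t_{k+1}\notin T_k$, then the contractible piece $V_{t_{k+1}}$ lies in $U_k$, which would make $\alpha_k$ trivial. So $t_{k+1}\in T_k$, and the composition of $\beta_{k+1}$ with $H^{k+1}_{t_{k+1}}\to H^k_{t_{k+1}}$ represents $\alpha_k$. By the two uniqueness statements, $t_{k+1}=t_k$ and this composition is conjugate to $\beta_k$ in $H^k_{t_k}$. Hence the $\beta_k$ define an element of $\Lambda_r(V_t)$, for a single $t$, that maps to $\alpha$.
\end{proof}

\begin{Lem}\label{lem:combine}
If $\alpha\in\Lambda_r(M)$ and $\beta\in\Lambda_s(M)$ are supported at $t$, then they are the restrictions, to the first $r$ and the last $s$ generators, of an element of $\Lambda_{r+s}(M)$ supported at $t$.
\end{Lem}

\begin{proof}
An element of $\Lambda_r(V_t)$ is a sequence of homomorphisms $F_r\to H_t^k$ that are compatible up to conjugation. By (H1), we can conjugate them one after another so that they are exactly compatible. Thus $\alpha$ and $\beta$ come from homomorphisms of $F_r$ and $F_s$ into $\varprojlim_k H_t^k$. These combine to give a homomorphism defined on $F_{r+s}=F_r*F_s$.
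\end{proof}

\begin{Thm}\label{thm:graph}
Let $M$ be $M(T)$ or $N(T)$. Sending a nonabelian element of $\Lambda_2(M)$ to the vertex at which it is supported induces an isomorphism of graphs $\cG(M)\to T$.
\end{Thm}

\begin{proof}
Nonabelian elements with the same support are compatible by Lemma~\ref{lem:combine}. Conversely, two compatible elements are restrictions of a nonabelian element of $\Lambda_4(M)$, so they have the same support by Lemma~\ref{lem:support}. Hence the map is well defined and injective on vertices.

For a port $P$ of $V_t$, the large circles in $P$, given either orientation, define an element $\mu_P\in\Lambda_1(M)$ supported at $t$. It is nontrivial, since $H_t^k$ injects into $G_k$. Given a second port $P'$ of $V_t$, Lemma~\ref{lem:combine} provides an element of $\Lambda_2(M)$ that is supported at $t$ and restricts to $\mu_P$ and $\mu_{P'}$. This element is nonabelian by (H2). Hence the map is surjective on vertices, and every $\mu_P$ is the restriction to $x_1$ of a nonabelian element supported at $t$.

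Suppose that $s=tj\in T$, and let $P$ and $P'$ be the left and right ports of $E_s$. Their circles of radius $k+1$ cobound the bottom of the block $Y_k$. Orienting all meridians of the blocks coherently, we get $\mu_P=\mu_{P'}$. By the previous paragraph, the vertices of $\cG(M)$ corresponding to $t$ and $s$ are adjacent.

Conversely, suppose that the vertices corresponding to $t\neq s$ are adjacent in $\cG(M)$. For large $k$ we have $t,s\in T_k$, and some nontrivial $g\in G_k$ is conjugate into both $H_t^k$ and $H_s^k$. Then $g$ fixes pointwise a path in $\mathcal T_k$ from a vertex of type $t$ to a vertex of type $s$. Assume that some $u\in T$ lies strictly between $t$ and $s$. The part of $U_k$ containing $V_u^k$ separates $V_t^k$ from $V_s^k$. So the path has a vertex of type $u$ at which its two edges lie over different ports of $V_u$. Since $g$ fixes both edges, nontrivial powers of two different boundary curves are conjugate in $H_u^k$, contradicting (H2). Therefore $t$ and $s$ are adjacent in $T$.
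\end{proof}

\section{Higher dimensions}\label{sec:spin}

Set $\Omega_3(T)=M(T)$. For $n\geq4$, we spin $N(T)\subset\br^2\times[0,\infty)$ about its boundary:
\[
\Omega_n(T)=\{(x,z)\in\br^2\times\br^{n-2}:(x,|z|)\in N(T)\}.
\]
This is an open subset of $\br^n$, and $q(x,z)=(x,|z|)$ defines a proper map $q\colon\Omega_n(T)\to N(T)$.

\begin{Lem}\label{lem:spin}
For every $n\geq3$, the set $\Omega_n(T)$ is contractible and $\cG(\Omega_n(T))$ is isomorphic to $T$.
\end{Lem}

\begin{proof}
We have already proved this for $n=3$, so let $n\geq4$ and write $S=S^{n-3}$. Let $U$ be either $N(T)$ or one of its neighborhoods of infinity $U_k$, and let $P=U\cap\partial N(T)$. Then $q^{-1}(U)$ is the pushout of
\[
U\times S\longleftarrow P\times S\longrightarrow P.
\]
The left-hand map is a cofibration, so this is a homotopy pushout.

If $U=N(T)$, then $U$ and $P$ are contractible. The left-hand map is then a homotopy equivalence, and so $\Omega_n(T)$ is contractible.

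If $U=U_k$, then $P$ is a half-open annulus. As $U$, $P$, and $S$ are connected, van Kampen's theorem shows that $q$ induces an isomorphism $\pi_1(q^{-1}(U_k))\to\pi_1(U_k)$. The sets $q^{-1}(U_k)$ are connected and are cofinal neighborhoods of infinity. Hence $q$ induces bijections $\Lambda_r(\Omega_n(T))\to\Lambda_r(N(T))$ that respect restriction and under which trivial and abelian elements correspond. Therefore $\cG(\Omega_n(T))\cong\cG(N(T))$, and Theorem~\ref{thm:graph} applies.
\end{proof}

\begin{Lem}\label{lem:diffeo}
If $T$ and $T'$ are isomorphic as rooted trees, then $\Omega_n(T)$ and $\Omega_n(T')$ are diffeomorphic for every $n\geq3$.
\end{Lem}

\begin{proof}
Give $N(T)$ and $N(T')$ the smooth structures they inherit from the half-space. They are homeomorphic by Lemma~\ref{lem:iso}, so there is a diffeomorphism $f=(f_1,f_2)$ between them, where $f_1$ takes values in $\br^2$ and $f_2$ in $[0,\infty)$. Restricting to the interior settles the case $n=3$.

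By the uniqueness of collars, we may assume that $f(x,s)=(f_1(x,0),s)$ on a neighborhood of the boundary. For $n\geq4$, the map
\[
(x,z)\mapsto\Big(f_1(x,|z|),\ f_2(x,|z|)\frac{z}{|z|}\Big)
\]
agrees with $(x,z)\mapsto(f_1(x,0),z)$ near $\{z=0\}$. It therefore extends to a diffeomorphism $\Omega_n(T)\to\Omega_n(T')$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

It remains to check that the construction is Borel.

\begin{Lem}\label{lem:borel}
For every $n\geq 3$, the map $T\mapsto\Omega_n(T)$ is Borel.
\end{Lem}

\begin{proof}
For $t\in\bn^{<\bn}$, let $[t]$ be the rooted tree of initial segments of $t$. All of our manifolds lie in $N_\infty$, whose embedding is fixed, and so $\Omega_n(T)=\bigcup_{t\in T}\Omega_n([t])$. A compact set lies in $\Omega_n(T)$ if and only if it is covered by finitely many of these open sets. This is an open condition on $T$.
\end{proof}

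\begin{Thm}\label{main}
Let $n\geq3$. There is a Borel map assigning to each graph $\Gamma$ with vertex set $\bn$ a contractible open set $\Omega_\Gamma\subset\br^n$ such that the following are equivalent:
\begin{enumerate}
\item $\Gamma$ and $\Gamma'$ are isomorphic.
\item $\Omega_\Gamma$ and $\Omega_{\Gamma'}$ are diffeomorphic.
\item $\Omega_\Gamma$ and $\Omega_{\Gamma'}$ are homeomorphic.
\item $\Omega_\Gamma$ and $\Omega_{\Gamma'}$ are properly homotopy equivalent.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\Gamma\mapsto T_\Gamma$ be the reduction to rooted trees given by Theorem~\ref{thm:FS}, and set $\Omega_\Gamma=\Omega_n(T_\Gamma^*)$. This set is contractible by Lemma~\ref{lem:spin}, and the assignment is Borel by Lemmas~\ref{lem:root} and \ref{lem:borel}.

Lemmas~\ref{lem:root} and \ref{lem:diffeo} show that (1) implies (2). Clearly (2) implies (3), and (3) implies (4). If (4) holds, then $T_\Gamma^*$ and $T_{\Gamma'}^*$ are isomorphic as graphs by Lemmas~\ref{lem:invariant} and \ref{lem:spin}. By Lemma~\ref{lem:root}, $T_\Gamma$ and $T_{\Gamma'}$ are then isomorphic as rooted trees, which gives (1).
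\end{proof}

Corollary~\ref{cor:nonborel} now follows from Theorem~\ref{thm:FS}. In Corollary~\ref{cor:three}, each of the first two relations reduces to the next by inclusion, the third reduces to the fourth by Theorem~\ref{thm:IW}, and the fourth reduces to the first by Theorem~\ref{main}.

\section{Application to mapping class groups}\label{sec:mcg}

Let $\mcg(M)$ denote the group of isotopy classes of homeomorphisms of $M$. It was shown in \cite{APV} that the mapping class groups of certain infinite-genus surfaces contain every countable group. For contractible 3-manifolds, our construction gives large quotients.

\begin{Thm}\label{thm:mcg}
If every automorphism of $T$ fixes the root, then $\mcg(M(T))$ surjects onto $\Aut(T)$. In particular, there is a contractible open subset of $\br^3$ whose mapping class group surjects onto the group of all permutations of $\bn$.
\end{Thm}

\begin{proof}
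An isotopy through homeomorphisms is a proper homotopy. So Lemma~\ref{lem:invariant} and Theorem~\ref{thm:graph} give a homomorphism $\mcg(M(T))\to\Aut(T)$. Given $\varphi\in\Aut(T)$, the homeomorphism of Lemma~\ref{lem:iso} sends $V_t$ to $V_{\varphi(t)}$. It therefore sends elements supported at $t$ to elements supported at $\varphi(t)$, and so its class maps to $\varphi$. For the last statement, let $T$ consist of the sequences of length at most one.
\end{proof}

\section{Notes on dimension and on upper bounds}\label{sec:notes}

The assumption $n\geq3$ in Theorem~\ref{main} is necessary, since $\br^n$ is the only contractible open $n$-manifold for $n\le 2$.

For $n=3$, Corollary~\ref{cor:three} gives the exact complexity. For $n\geq4$, we have proved only the lower bound, which is what the last question in Problem~\ref{problem} requires. A matching upper bound for homeomorphism would follow from a positive answer to \cite[Question 4.3]{IW}, which asks whether homeomorphism of noncompact $n$-manifolds is Borel reducible to graph isomorphism.

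Finally, the graph $\cG(M)$ is built from fundamental groups of neighborhoods of infinity, and it is empty when $M$ is simply connected at infinity. Our argument therefore gives no information about the classification of exotic smooth structures on $\br^4$.

\end{document}
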